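\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\HH}{{\rm H}}

\begin{document}

\title[Quadratic relations in Cox rings]{Quadratic relations in Cox rings of degree one del Pezzo surfaces via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Cox ring of a del Pezzo surface of degree one is defined by quadrics. This case of the Batyrev--Popov conjecture is due to Testa, V\'arilly-Alvarado and Velasco, under a genericity hypothesis in characteristic two. Our argument needs no such hypothesis. We restrict sections to one exceptional curve, and we rewrite each monomial by averaging the Riemann--Roch formula over its factors.
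\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$. Suppose that $X$ is a smooth projective variety over $k$ and that $\Lambda$ is a free abelian group of divisors of finite rank mapping isomorphically onto $\Pic(X)$. Multiplication of rational functions makes
\[
\Cox(X):=\bigoplus_{M\in\Lambda}\HH^0\big(X,\cO_X(M)\big)
\]
into a $\Pic(X)$-graded integral domain, the \defi{Cox ring} of $X$. The construction goes back to Cox~\cite{Cox} for toric varieties and to Hu and Keel~\cite{HK} in general.

Batyrev and Popov found generators of this ring for del Pezzo surfaces of degree at most six \cite[Theorem~3.2]{BP}: one takes a section defining each exceptional curve and, in degree one, adds a basis of $\HH^0(X,\cO_X(-K_X))$. Thus
\[
\Cox(X)\cong S/I_X,
\]
where $S$ is the polynomial ring with one variable for each of these sections. They also predicted the shape of the relations \cite[Conjecture~4.3]{BP}.

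\begin{conjecture}[Batyrev and Popov]\label{C:BP}
For every del Pezzo surface $X$ of degree at most five, quadrics generate $I_X$.
\end{conjecture}

Degree five is treated in~\cite{BP}. Stillman, Testa and Velasco~\cite{STV} settled quartic surfaces and general cubic surfaces, and Laface and Velasco~\cite{LV} settled all surfaces of degree at least two. Results up to radical were obtained by Derenthal~\cite{Der} and by Serganova and Skorobogatov~\cite{SS}. In degree one, the conjecture was proved by Testa, V\'arilly-Alvarado and Velasco \cite[Theorem~1.3]{TVV}. In characteristic two they assume that $X$ is \emph{sweeping}, which means that any $119$ of the $120$ members of $|{-2K_X}|$ supported on exceptional curves span that linear system. Sturmfels and Xu~\cite{SX} gave an independent, computer-assisted proof for general surfaces in characteristic zero, by toric degeneration. For quadratic presentations over $\mathbb C$ for a wider class of blow-ups, see the recent preprint \cite[Theorem~13.7]{Cl}.

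Our aim is to give an elementary proof in degree one that applies to every surface.

\begin{theorem}\label{T:main}
If $X$ is a del Pezzo surface of degree one over an algebraically closed field of arbitrary characteristic, then $I_X$ is generated by quadrics.
\end{theorem}

\begin{remark}
The proof uses the generators above, textbook facts about del Pezzo surfaces, the Riemann--Roch formula and the Hodge index theorem. It does not use Conjecture~\ref{C:BP} for surfaces of higher degree. It also dispenses with the Kawamata--Viehweg vanishing theorem, Koszul homology, the factoriality of $\Cox(X)$, the geometry of bitangent lines and tritangent planes, and the list of the $240$ exceptional curves, all of which enter in~\cite{TVV}.
\end{remark}

We start from the device by which Batyrev and Popov find the generators: given a class $D$, restrict its sections to an exceptional curve $E$ that minimizes $D\cdot E$. We show that the same restriction controls the relations, once every monomial of class $D$ has been put into a standard form using relations of lower degree. The rewriting is related to the capture moves of~\cite{LV,TVV}, which remove the variables from a relation one after another, in an order that depends on $D$. The difference is that we work with one monomial at a time, and so we need only one suitable variable among its factors. As the classes of the factors add up to $D$, averaging finds that variable without our having to identify it.

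Notation is fixed in \S\ref{S:notation}. In \S\ref{S:restriction} we study restriction to an exceptional curve and describe the standard form. We show that it can be reached for ample classes in \S\S\ref{S:ample}--\ref{S:anticanonical} and for the other nef classes in \S\ref{S:nonample}. Theorem~\ref{T:main} is deduced in \S\ref{S:final}.

\section{Notation and background}\label{S:notation}

\subsection{Del Pezzo surfaces}
Let $Z$ be a del Pezzo surface, that is, a smooth projective surface with $-K_Z$ ample, and assume that its degree $d=K_Z^2$ is one or two. An \defi{exceptional curve} is a smooth rational curve of self-intersection $-1$; we identify it with its class. The following facts hold in every characteristic (see \cite[Chapter~IV]{M} and \cite[6.5]{De}).
\begin{itemize}
\item The surface $Z$ is a blow-up of $\bP^2$ at $9-d$ distinct points. It has finitely many exceptional curves, and they generate $\Pic(Z)$.
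\item Contracting an exceptional curve gives a del Pezzo surface of degree $d+1$.
\item A class is nef (resp.\ ample) if and only if its intersection number with every exceptional curve is non-negative (resp.\ positive).
\end{itemize}

For $M\in\Pic(Z)$ put $\deg M:=-K_Z\cdot M$. The Riemann--Roch formula reads
\[
2\chi(M)=2+M^2+\deg M .
\]
If $\deg M\geq0$, then $K_Z-M$ has negative degree, so $h^2(M)=0$ by Serre duality and $h^0(M)\geq\chi(M)$. Hence
\begin{equation}\label{E:RR}
\deg M\geq 0\ \text{ and }\ \chi(M)>0\quad\Longrightarrow\quad M\text{ is effective.}
\end{equation}
In particular nef classes, which have non-negative degree and square, are effective. A class of degree $1$ and square $-1$ is also effective. A divisor representing it is integral because $-K_Z$ is ample, and is an exceptional curve by adjunction.

\subsection{The presentation of the Cox ring}
From now on $X$ has degree one, and we write $K=K_X$ and $I=I_X$. If $C$ is an exceptional curve, then so is $C':=-2K-C$, since it has degree $1$ and square $-1$.

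The variable of $S$ attached to an exceptional curve $A,B,C,E,\dots$ is written $a,b,c,e,\dots$, and $k_1,k_2$ are the two anticanonical variables. The \defi{class} of a monomial is its $\Pic(X)$-degree, and a subscript $M$ denotes the graded piece of class $M$. A monomial of class $M$ is a product of $\deg M$ variables. We let $S_+$ be the ideal generated by all the variables, and $P_j\subset S$ the space of forms of degree $j$ in $k_1,k_2$.

\section{Restriction to an exceptional curve}\label{S:restriction}

Let $E\subset X$ be an exceptional curve. Lemmas~\ref{L:monomial} and~\ref{L:restriction} are essentially due to Batyrev and Popov \cite[Corollary~3.3 and proof of Theorem~3.2]{BP}; we include their short proofs.

\begin{definition}
An \defi{$E$-monomial} is a product, possibly empty, of variables attached to exceptional curves disjoint from $E$.
\end{definition}

\begin{lemma}\label{L:monomial}
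Every effective class $M$ with $M\cdot E=0$ is the class of an $E$-monomial.
\end{lemma}

\begin{proof}
Let $X\to Y$ be the contraction of $E$. Pull-back identifies $\Pic(Y)$ with $E^\perp$ and preserves intersection numbers, degrees and effectivity. It therefore takes the exceptional curves of $Y$ to exceptional curves disjoint from $E$. By induction on $\deg M$, it is enough to find, for an effective class $M\neq0$ on $Y$, an exceptional curve $F\subset Y$ with $M-F$ effective.

Choose $F$ minimizing $M\cdot F$. If $M\cdot F<0$, then $F$ is a fixed component of $|M|$ and we are done. Otherwise $M$ is nef, and
\[
2\chi(M-F)=M^2+(\deg M-2M\cdot F).
\]
The first summand is non-negative. The involution $G\mapsto -K_Y-G$ permutes the exceptional curves of $Y$, so the second summand is also non-negative, and it vanishes only if $2M\cdot G=\deg M$ for all such $G$. In that case $2M=-(\deg M)K_Y$, and so $M^2>0$. Thus $\chi(M-F)>0$, and \eqref{E:RR} applies.
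\end{proof}

\begin{lemma}\label{L:restriction}
Let $M$ be a class with $j:=M\cdot E\geq0$, and let $s$ be an $E$-monomial of class $M+jK$. Then
\[
S_M=eS_{M-E}+sP_j+I_M
\qquad\text{and}\qquad
(eS_{M-E}+sP_j)\cap I=eI_{M-E}.
\]
\end{lemma}

\begin{proof}
The class $-K-E$ is non-zero of degree zero, so it is not effective. Hence $k_1,k_2$ restrict to linearly independent sections of $\cO_X(-K)|_E\cong\cO_{\bP^1}(1)$, that is, to homogeneous coordinates on $E$. Since $s$ vanishes nowhere on $E$, restriction maps $sP_j$ isomorphically onto $\HH^0(E,\cO_X(M)|_E)$. The kernel of restriction on $\Cox(X)_M$ is $e\Cox(X)_{M-E}$, and the first equality follows.

If $eg+sh\in I$ with $g\in S_{M-E}$ and $h\in P_j$, then restricting to $E$ gives $h=0$. Then $g\in I$, because $\Cox(X)$ is a domain.
\end{proof}

\subsection{Strategy}\label{SS:strategy}
Let $D$ be a nef class with $n:=\deg D\geq3$. Choose an exceptional curve $E$ for which $m:=D\cdot E$ is smallest, and set
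\[
N:=D+mK .
\]
Then $N$ is nef and $N\cdot E=0$. By Lemma~\ref{L:monomial} we may fix an $E$-monomial $s$ of class $N$. Put
\[
U:=eS_{D-E}+sP_m+(S_+I)_D\ \subset\ S_D .
\]
This notation remains in force in \S\S\ref{S:ample}--\ref{S:nonample}. By Lemma~\ref{L:restriction}, every relation lying in $U$ belongs to $S_+I$. Our task is therefore to prove that $U=S_D$, and there are three cases:
\begin{enumerate}
\item $m\geq1$ and $N\neq0$ (\S\ref{S:ample});
\item $m\geq1$ and $N=0$ (\S\ref{S:anticanonical});
\item $m=0$ (\S\ref{S:nonample}).
\end{enumerate}

We have two ways of showing that a monomial lies in $U$. For an exceptional curve $C$, let
\[
\bar C:=C+(C\cdot E)K
\]
be its projection to $E^\perp$ along $K$. The same projection takes $D$ to $N$.

\begin{lemma}\label{L:exchange}
Let $C$ be an exceptional curve and let $v,w$ be $E$-monomials of class $D-C$. If $cw\in U$, then $cv\in U$.
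\end{lemma}

\begin{proof}
By Lemma~\ref{L:restriction} with $j=0$, the monomial $v$ is a scalar multiple of $w$ modulo $eS+I$. Multiply by $c$.
\end{proof}

\begin{lemma}\label{L:absorb}
Assume that $m\geq1$.
\begin{enumerate}
\item The space $U$ is the piece of class $D$ of the ideal $(e,k_1,k_2)+S_+I$.
\item If $C$ is an exceptional curve such that $C\cdot E<m$ and $N-\bar C$ is effective, then $cS_{D-C}\subset U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $m\geq1$, the space $U$ is contained in this ideal. Conversely, Lemma~\ref{L:restriction} gives $S_{D+K}\subset eS+sP_{m-1}+I$, so $k_iS_{D+K}\subset U$ for $i=1,2$.

(2) Let $M=D-C$. Then $j=M\cdot E=m-C\cdot E\geq1$, and $M+jK=N-\bar C$ is the class of an $E$-monomial by Lemma~\ref{L:monomial}. Lemma~\ref{L:restriction} gives $S_M\subset(e,k_1,k_2)+I$. Multiply by $c$ and use (1).
\end{proof}

\section{Ample divisors not proportional to the anticanonical divisor}\label{S:ample}

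The effectivity required in Lemma~\ref{L:absorb} follows from an inequality that is linear in $\bar C$, and hence suited to averaging.

\begin{lemma}\label{L:effective}
Let $C\neq E$ be an exceptional curve and let $M$ be a class with $\deg M\geq1$. If $2M\cdot\bar C\leq M^2$, then $M-\bar C$ is effective.
\end{lemma}

\begin{proof}
Put $t=C\cdot E\geq0$, so that $\bar C^2=t^2-2t-1$ and $\deg\bar C=1-t$. Then $\deg(M-\bar C)\geq0$ and
\[
2\chi(M-\bar C)=(M^2-2M\cdot\bar C)+\deg M+t(t-1)>0 .
\]
Apply \eqref{E:RR}.
\end{proof}

\begin{prop}\label{P:ample}
If $m\geq1$ and $N\neq0$, then $U=S_D$.
\end{prop}

\begin{proof}
Suppose that a monomial $\mu$ of class $D$ is not in $U$. By Lemma~\ref{L:absorb}(1), we have $\mu=c_1\cdots c_n$, where the $C_i$ are exceptional curves different from $E$. The numbers $C_i\cdot E$ are non-negative, and
\[
\sum_{i=1}^n C_i\cdot E=m,\qquad\qquad \sum_{i=1}^n N\cdot\bar C_i=N^2\geq0 .
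\]
By the first equation, all indices but at most one satisfy $C_i\cdot E<m$. For each of these indices $N-\bar C_i$ is not effective, by Lemma~\ref{L:absorb}(2). Since $\deg N\geq1$, Lemma~\ref{L:effective} then gives $N\cdot\bar C_i>N^2/2$. There are at least $n-1\geq2$ such indices, so together they contribute more than $N^2$ to the second sum. There must therefore be a remaining index, say $i=1$, and it satisfies
\[
C_1\cdot E=m\qquad\text{and}\qquad N\cdot\bar C_1<0 .
\]
In particular $c_2\cdots c_n$ is an $E$-monomial, of class $D-C_1=N-\bar C_1$.

Since $s$ has class $N$, some variable $a$ dividing $s$ satisfies $A\cdot\bar C_1<0$. Then $2A\cdot\bar C_1\leq A^2$, so $A-\bar C_1$ is effective by Lemma~\ref{L:effective}. As $N$ is nef and $A$ is not, there is a variable $b$ dividing $s/a$. The class
\[
D-C_1-B=(N-A-B)+(A-\bar C_1)
\]
is effective and orthogonal to $E$, so it is the class of an $E$-monomial $w$. Now $B\cdot E=0<m$ and $N-\bar B=N-B$ is effective, so $c_1bw\in U$ by Lemma~\ref{L:absorb}(2). Lemma~\ref{L:exchange}, applied to the $E$-monomials $c_2\cdots c_n$ and $bw$, gives $\mu\in U$, a contradiction.
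\end{proof}

\section{Multiples of the anticanonical divisor}\label{S:anticanonical}

When $N=0$ the curve $E$ is arbitrary, and we compare the different choices.

\begin{prop}\label{P:anticanonical}
If $N=0$, then $U=S_D$.
\end{prop}

\begin{proof}
Here $D=-nK$ and $m=n\geq3$. By Lemma~\ref{L:absorb}(1), choosing an exceptional curve $C$ in place of $E$ replaces $U$ by
\[
U_C:=\big((c,k_1,k_2)+S_+I\big)_D .
\]
Every monomial of class $D$ lies in some $U_C$, so it suffices to show that these spaces coincide. If $C\cdot E=2$, then $C\cdot E<m$ and $N-\bar C=C'$ is effective, so $U_C\subset U_E$ by Lemma~\ref{L:absorb}(2). By symmetry $U_C=U_E$. It remains to see that the graph on the exceptional curves, with an edge for each pair of intersection number two, is connected.

Let $E_1,\dots,E_8$ be the curves contracted by a birational morphism $X\to\bP^2$. We have $E_i\cdot E_j'=2$ for $i\neq j$, so the sixteen curves $E_i,E_i'$ lie in one component. For any other exceptional curve $C$, the numbers $C\cdot E_i$ and $C\cdot E_i'$ are non-negative with sum two. If $C$ were adjacent to none of the sixteen, then $C\cdot E_i=1$ for all $i$. The class $C+K$ would then be orthogonal to $K,E_1,\dots,E_8$, which span $\Pic(X)\otimes\mathbb Q$. This forces $C=-K$, contradicting $C^2=-1$.
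\end{proof}

\section{Nef divisors that are not ample}\label{S:nonample}

In the last case we link monomials through common variables, as one does to bound the degrees of generators of a toric ideal (compare \cite[Chapter~12]{St}). Averaging shows that one intermediate monomial is always enough.

\begin{prop}\label{P:nonample}
If $m=0$, then $U=S_D$.
\end{prop}

\begin{proof}
Now $N=D$, and $s=b_1\cdots b_n$ lies in $U$. Let $\mu=a_1\cdots a_n$ be a monomial of class $D$. We may assume that $e$ does not divide $\mu$. Then $\mu$ is an $E$-monomial, because $D\cdot E=0$. For all $i,j$ we have
\[
2\chi(D-A_i-B_j)=n-2+D^2-2D\cdot A_i-2D\cdot B_j+2A_i\cdot B_j .
\]
Since $\sum A_i=\sum B_j=D$, the average of these $n^2$ numbers is
\[
n-2+\Big(1-\frac4n+\frac2{n^2}\Big)D^2 .
\]
For $n\geq4$ this is positive, as $D^2\geq0$. For $n=3$ it equals $1-D^2/9$. This is positive too: we have $(E-K)^2=2$ and $(E-K)\cdot D=3$, so $2D^2\leq9$ by the Hodge index theorem.

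By \eqref{E:RR}, some $D-A_i-B_j$ is effective, and by Lemma~\ref{L:monomial} it is the class of an $E$-monomial $w$. The $E$-monomial $a_ib_jw$ shares the variable $b_j$ with $s$ and the variable $a_i$ with $\mu$. Lemma~\ref{L:exchange} gives first $a_ib_jw\in U$ and then $\mu\in U$.
\end{proof}

\section{Generation by quadrics}\label{S:final}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Distinct exceptional curves have distinct classes, none equal to $-K$, and the sections $k_1,k_2$ are linearly independent. Hence $I$ contains no non-zero form of degree at most one. By induction on the degree, it suffices to show that $I_D\subset S_+I$ for every class $D$ with $\deg D\geq3$.

If $D$ is not nef, choose an exceptional curve $E$ with $D\cdot E<0$. The class of every variable other than $e$ meets $E$ non-negatively, so $e$ divides every monomial of class $D$. As $\Cox(X)$ is a domain, $I_D=eI_{D-E}\subset S_+I$.

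If $D$ is nef, use the notation of \S\ref{SS:strategy}. Propositions~\ref{P:ample}, \ref{P:anticanonical} and~\ref{P:nonample} give
\[
S_D=eS_{D-E}+sP_m+(S_+I)_D .
\]
Intersecting with $I$ and applying Lemma~\ref{L:restriction} to $M=D$, we obtain
\[
I_D=eI_{D-E}+(S_+I)_D\subset S_+I . \qedhere
\]
\end{proof}

\end{document}
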